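\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Morse property via fastest routes]{The Morse property, sublinear
contraction, and superlinear divergence via fastest routes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F65; Secondary: 20F67}
\keywords{Morse subspace, contracting projection, divergence}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Arzhantseva, Cashen, Gruber, and Hume
that a subspace of a geodesic metric space is Morse exactly when it is
sublinearly contracting. The quasi-geodesics needed in the proof are obtained
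by minimizing travel time.

The same construction proves their characterization of Morse quasi-geodesics
by completely superlinear divergence. All bounds are explicit.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof that three ways of
recognizing a hyperbolic direction in a geodesic metric space agree: the Morse
property, contraction, and superlinear divergence.

Dru\c{t}u, Mozes, and Sapir \cite{DMS} related the Morse property to
divergence by means of asymptotic cones, and Charney and Sultan \cite{CS}
proved the three-way equivalence for geodesics in CAT(0) spaces. The general
result is due to Arzhantseva, Cashen, Gruber, and Hume \cite{ACGH}. Its
difficult part is that Morse subspaces are contracting. The Morse hypothesis
applies only to quasi-geodesics, so these have to be manufactured from paths
about which little is known except their length. Later work, such as
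\cite{ADT,Cas,CM,DY}, quotes this implication from \cite{ACGH}.

We manufacture the quasi-geodesics as follows. Regard a piecewise geodesic path
as a road on which one travels at speed $1$, and allow travel anywhere else at
speed $1/K$. A fastest route between the ends of the road is a
$(K,0)$--quasi-geodesic, and it cannot afford to go far off the road.

Sections \ref{intro:contracting}--\ref{intro:divergence} recall the three
properties, Section~\ref{intro:main} states the theorems, and
Section~\ref{intro:earlier} compares the proofs with earlier ones. Throughout,
$X$ is a geodesic metric space, not assumed to be proper or complete, and $Y$
is a non-empty subspace.

\subsection{Contracting projections}\label{intro:contracting}
For $\epsilon\geqslant0$ and $x\in X$, put
\[\pi_Y^\epsilon(x):=\{y\in Y\mid d(x,y)\leqslant d(x,Y)+\epsilon\}.\]
We only consider $\epsilon$ for which all of these sets are non-empty. Every
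$\epsilon>0$ qualifies.

\begin{definition}
Let $\rho_1,\rho_2\colon[0,\infty)\to\R$ be non-decreasing and eventually
non-negative, with $\rho_1$ unbounded, $\rho_1(r)\leqslant r$, and
$\rho_2(r)/\rho_1(r)\to0$ as $r\to\infty$. Call $\pi_Y^\epsilon$
\emph{$(\rho_1,\rho_2)$--contracting} if, for all $x,y\in X$,
\[d(x,y)\leqslant\rho_1(d(x,Y))\quad\Longrightarrow\quad
\diam\big(\pi_Y^\epsilon(x)\cup\pi_Y^\epsilon(y)\big)\leqslant\rho_2(d(x,Y)).\]
If $\rho_1(r)=r$ we write \emph{$(r,\rho_2)$--contracting}, and call $Y$
\emph{sublinearly contracting}.
\end{definition}

\subsection{The Morse property}
An \emph{$(L,A)$--quasi-geodesic} is a map $\gamma$ from an interval to $X$,
possibly discontinuous, such that for all $s$ and $t$:
\[|s-t|/L-A\leqslant d(\gamma(s),\gamma(t))\leqslant L|s-t|+A.\]

\begin{definition}
Given $\mu\colon[1,\infty)\times[0,\infty)\to[0,\infty)$, call $Y$
\emph{$\mu$--Morse} if, for all $L$ and $A$, each point of each
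$(L,A)$--quasi-geodesic with endpoints on $Y$ is at distance at most $\mu(L,A)$
from $Y$. Call $Y$ \emph{Morse} if this holds for some $\mu$.
\end{definition}

\subsection{Divergence}\label{intro:divergence}
The divergence $\Delta(r)$ of a quasi-geodesic $\gamma$ measures the shortest
detour from $\gamma(s-r)$ to $\gamma(s+r)$ around a ball about $\gamma(s)$ of
radius comparable to $r$, where $s$ is free to vary. It is \emph{completely
superlinear} if $\Delta(r)/r\to\infty$. The precise version is
Definition~\ref{def:div}.

\subsection{Main theorems}\label{intro:main}
The main theorem is \cite[Theorem~1.4]{ACGH}.

\begin{theorem}\label{thm:main}
Let $Y$ be a subspace of a geodesic metric space $X$, and let
$\epsilon\geqslant0$ be such that $\pi_Y^\epsilon(x)\neq\emptyset$ for all
$x\in X$. The following are equivalent:
\begin{enumerate}
\item\label{i:morse} $Y$ is $\mu$--Morse for some $\mu$.
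\item\label{i:bilip} For some $\mu'\colon[1,\infty)\to[0,\infty)$ and all
$K\geqslant1$, continuous $(K,0)$--quasi-geodesics with endpoints on $Y$ stay
within distance $\mu'(K)$ of $Y$.
\item\label{i:sub} $\pi_Y^\epsilon$ is $(r,\rho)$--contracting for some $\rho$.
\item\label{i:con} $\pi_Y^\epsilon$ is $(\rho_1,\rho_2)$--contracting for some
$\rho_1$ and $\rho_2$.
\end{enumerate}
The functions in any one condition can be chosen to depend only on $\epsilon$
and the functions in any other.
\end{theorem}

We also prove its companion, \cite[Theorem~1.5]{ACGH}.

\begin{theorem}\label{thm:div}
A quasi-geodesic in a geodesic metric space is Morse if and only if its
divergence is completely superlinear. Given the constants in
Definition~\ref{def:div}, the divergence determines a Morse function, and a
Morse function determines a completely superlinear lower bound for the
divergence.
\end{theorem}

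Together these give \cite[Theorem~1.3]{ACGH}: for quasi-geodesics, the three
properties coincide. The proofs below use no results from the literature.

\subsection{Relation to earlier proofs}\label{intro:earlier}
The idea of taking shortcuts on a path of three geodesic segments comes from
\cite[Proposition~4.2]{ACGH}. There the shortcuts replace certain maximal
subpaths. Four cases are needed to see that the result is a quasi-geodesic, and
three more to extract the contraction bound. For divergence the construction is
iterated, three pieces at a time, with constants that worsen at each stage.
Tran \cite{Tra} adapts that approach to relative divergence. Honeycutt, Vellis,
and Zimmerman \cite[Section~4]{HVZ} approximate paths by bi-Lipschitz arcs
using a different induction, in which the constant doubles at each step.

What is new here is the choice of all shortcuts by one minimization,
Lemma~\ref{lem:route}, and the resulting bound on their total length. This
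removes both case analyses and the iteration. Travel-time metrics themselves
are familiar from computational geometry, see for instance \cite{EGL}, and
similar cost functions are used in analysis on metric spaces \cite{LLR}.

The other ingredients are known. Lemma~\ref{lem:three} collects estimates that
appear in \cite{ACGH} and \cite{Cas}. Proposition~\ref{prop:con-morse} is the
classical argument of summing projections along a path, as in \cite{MM} and
\cite[Proposition~4.1]{ACGH}, arranged so that the quasi-geodesic need not
first be made continuous. Proposition~\ref{prop:div-con} uses the detour from
\cite[Section~5]{ACGH}.

\section{Preliminaries}
We write $|\alpha|$ for the length of a path, $[x,y]$ for a geodesic from $x$
to $y$, possibly constant, and
\[h(x):=d(x,Y),\qquad \pi:=\pi_Y^\epsilon.\]
The function $h$ is $1$--Lipschitz.

\begin{lemma}\label{lem:three}
Suppose $d(x,y)\leqslant r:=h(x)$ and $p,q\in\pi(x)\cup\pi(y)$. Then $p$ and
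$q$ are joined by a concatenation $\alpha$ of three geodesic segments such
that:
\begin{enumerate}
\item[(a)] $|\alpha|\leqslant4r+2\epsilon$.
\item[(b)] Each segment has an endpoint $w$ with
$d(z,w)\leqslant h(z)+\epsilon$ for all $z$ on that segment.
\item[(c)] $d(z,\{p,q\})\leqslant3h(z)+\epsilon$ for all $z\in\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $u,v\in\{x,y\}$ with $p\in\pi(u)$ and $q\in\pi(v)$, and let
$\alpha:=[p,u][u,v][v,q]$. Since $h(y)\leqslant2r$, its length is at most
$2(2r+\epsilon)$ if $u=v$, and at most $(r+\epsilon)+r+(2r+\epsilon)$ if not.

For $z\in[p,u]$ we have
$d(z,p)\leqslant h(u)+\epsilon-d(u,z)\leqslant h(z)+\epsilon$, and likewise for
$[v,q]$. For $z$ on a geodesic between $x$ and $y$ we have
$d(z,y)\leqslant h(x)-d(x,z)\leqslant h(z)$. This proves (b), and also (c) for
the outer segments. If the middle segment is not a point then $p$ or $q$ lies
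in $\pi(y)$, so for $z$ on it,
$d(z,\{p,q\})\leqslant d(z,y)+h(y)+\epsilon\leqslant3h(z)+\epsilon$.
\end{proof}

Part (c) is needed only for Theorem~\ref{thm:div}.

\section{Fastest routes}
\begin{lemma}\label{lem:route}
Let $\alpha$ be a path from $p$ to $q$ that is a concatenation of geodesic
segments $\sigma_1,\dots,\sigma_n$, and let $K\geqslant1$. There is a
continuous $(K,0)$--quasi-geodesic $\beta$ from $p$ to $q$ made up of at most
one subsegment of each $\sigma_i$, together with finitely many other geodesic
segments of total length at most $|\alpha|/K$.
\end{lemma}
In particular, every point of $\beta$ is within distance $|\alpha|/K$ of
$\alpha$.
\begin{proof}
A \emph{ride} is a subsegment of some $\sigma_i$, traversed in either direction
at speed $1$. A \emph{walk} is any geodesic segment in $X$, traversed at speed
$1/K$. A \emph{route} is a finite concatenation of rides and walks leading from
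$p$ to $q$, with at most one ride on each $\sigma_i$.

A route whose successive rides are $[a_1,b_1],\dots,[a_m,b_m]$ takes time at
least
\[Kd(p,a_1)+d(a_1,b_1)+Kd(b_1,a_2)+\dots+d(a_m,b_m)+Kd(b_m,q),\]
with equality if each gap is crossed by a single walk. (For $m=0$, read
$Kd(p,q)$.) There are finitely many choices for the ordered list of segments
that carry the rides. For each choice, this expression is a continuous function
of points ranging over compact segments. Hence there is a fastest route
$\beta\colon[0,T]\to X$. As $\alpha$ is a route, $T\leqslant|\alpha|$, so the
walks of $\beta$ have total length at most $|\alpha|/K$.

Since $\beta$ is $1$--Lipschitz, it remains to show
$t-s\leqslant Kd(\beta(s),\beta(t))$ for $s<t$. This is clear if
$\beta|_{[s,t]}$ is part of a single ride. Otherwise, replace $\beta|_{[s,t]}$
by one walk, which takes time $Kd(\beta(s),\beta(t))$. No ride is split in two,
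so the result is a route. It is not faster than $\beta$, which is the required
inequality.
\end{proof}

\section{The Morse property}
In Theorem~\ref{thm:main}, the implications
\eqref{i:morse}$\Rightarrow$\eqref{i:bilip} and
\eqref{i:sub}$\Rightarrow$\eqref{i:con} hold with $\mu'(K):=\mu(K,0)$ and
$(\rho_1,\rho_2):=(r,\rho)$. The two propositions of this section close the
cycle, with bounds that do not depend on $X$ or $Y$.

\begin{proposition}\label{prop:con-morse}
Suppose $\pi$ is $(\rho_1,\rho_2)$--contracting. Given $L$ and $A$, choose
$E>0$ such that $\rho_1(r)>2A$ and $\rho_2(r)\leqslant\rho_1(r)/(4L^2)$ for all
$r\geqslant E$. Then $Y$ is $\mu$--Morse for
\[\mu(L,A):=E+A+2L^2(A+2E+2\epsilon).\]
\end{proposition}
\begin{proof}
Let $\gamma\colon[a,b]\to X$ be an $(L,A)$--quasi-geodesic with endpoints on
$Y$, and let $t_0\in[a,b]$. For as long as $h_i:=h(\gamma(t_i))\geqslant E$,
put $t_{i+1}:=t_i+\rho_1(h_i)/(2L)$. Every $s\in[t_i,t_{i+1}]\cap[a,b]$
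satisfies
\[d(\gamma(t_i),\gamma(s))\leqslant\rho_1(h_i)/2+A<\rho_1(h_i)\leqslant h_i.\]
Thus $\gamma(s)\notin Y$, which shows $t_{i+1}<b$. Taking $s=t_{i+1}$,
contraction gives
\[\diam\big(\pi(\gamma(t_i))\cup\pi(\gamma(t_{i+1}))\big)
\leqslant\rho_2(h_i)\leqslant\frac{t_{i+1}-t_i}{2L}.\]
The steps have size at least $\rho_1(E)/(2L)>0$, so the process stops at some
$v\geqslant t_0$ with $h(\gamma(v))<E$. Stepping backwards from $t_0$ in the
same way, we stop at some $u\leqslant t_0$ with $h(\gamma(u))<E$. Summing over
all the steps:
\[\frac{v-u}{L}-A\leqslant d(\gamma(u),\gamma(v))
\leqslant2(E+\epsilon)+\frac{v-u}{2L}.\]
Therefore $v-u\leqslant2L(A+2E+2\epsilon)$, and
$h(\gamma(t_0))<E+L(v-u)+A\leqslant\mu(L,A)$.
\end{proof}

\begin{proposition}\label{prop:morse-con}
If $Y$ satisfies condition \eqref{i:bilip} of Theorem~\ref{thm:main}, then
$\pi$ is $(r,\rho)$--contracting for
\[\rho(r):=\inf_{K\geqslant1}
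\left(\frac{4r+2\epsilon}{K}+3\big(\mu'(K)+\epsilon\big)\right).\]
\end{proposition}
\begin{proof}
The function $\rho$ is non-negative and non-decreasing. For every $K$ we have
$\limsup_{r\to\infty}\rho(r)/r\leqslant4/K$, so $\rho(r)/r\to0$.

Suppose $d(x,y)\leqslant r:=h(x)$ and $p,q\in\pi(x)\cup\pi(y)$, and let
$K\geqslant1$. Take $\alpha$ from Lemma~\ref{lem:three}, and then $\beta$ from
Lemma~\ref{lem:route}. By hypothesis, $h\leqslant\mu'(K)$ on $\beta$. By
Lemma~\ref{lem:three}(b), each of the at most three rides of $\beta$ therefore
has length at most $\mu'(K)+\epsilon$. The walks have total length at most
$|\alpha|/K$, so
\[d(p,q)\leqslant|\beta|\leqslant
\frac{4r+2\epsilon}{K}+3\big(\mu'(K)+\epsilon\big).\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Divergence}
We now prove Theorem~\ref{thm:div}, using the notion of divergence from
\cite[Definition~5.1]{ACGH}.

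\begin{definition}\label{def:div}
Let $\gamma\colon\R\to X$ be an $(L,A)$--quasi-geodesic. Fix
$\lambda\in(0,1]$ and $\kappa\geqslant L+A$, and put
$R(t):=\lambda(t/L-A)-\kappa$. The \emph{divergence} $\Delta(t)\in[0,\infty]$
is the infimum, over all $s$, of the lengths of paths from $\gamma(s-t)$ to
$\gamma(s+t)$ that miss the ball of radius $R(t)$ about $\gamma(s)$.
\end{definition}

Both propositions below hold for every choice of these constants, and for open
or closed balls, so we need not compare different choices. They also hold
verbatim for $\gamma$ defined on any interval, if $s\pm t$ are required to lie
in that interval. In this section $Y$ is the image of $\gamma$ and
$\epsilon:=1$.

\begin{proposition}\label{prop:div-con}
If $\Delta(t)/t\to\infty$, then $\pi$ is $(r,\rho)$--contracting for a function
$\rho$ depending only on $\Delta$, $L$, $A$, and $\kappa$.
\end{proposition}
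\begin{proof}
For each $K\geqslant1$, choose $T_K\geqslant LA$ such that
\begin{equation}\label{eq:lower}
\Delta(t)\geqslant Kt+2+2\kappa(3t+1)\qquad\text{for all }t\geqslant T_K.
\end{equation}
Let $x$, $y$, $r$, $p$, $q$, and $\alpha$ be as in Lemma~\ref{lem:three}. Write
$\{p,q\}=\{\gamma(s-4t),\gamma(s+4t)\}$ with $t\geqslant0$, and put
$m:=\gamma(s)$. We claim that $t\leqslant T_K+4r/K$.

We may assume $t\geqslant T_K$, so that $R(t)\leqslant t/L-A-\kappa$. For
$z\in\alpha$ we have $h(z)\leqslant d(z,m)$, so Lemma~\ref{lem:three}(c) gives
\[4t/L-A\leqslant d(m,\{p,q\})\leqslant4d(m,z)+1.\]
Since $\kappa\geqslant1$, it follows that $d(m,z)>R(t)$.

Join $\gamma(s+t)$ to $\gamma(s+4t)$ by at most $3t+1$ geodesics, whose
endpoints lie on $\gamma|_{[s+t,s+4t]}$ at parameter distance at most $1$. Each
has length at most $\kappa$ and endpoints at distance at least $t/L-A$ from
$m$, so it stays at distance at least $t/L-A-\kappa/2>R(t)$ from $m$. Join
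$\gamma(s-t)$ to $\gamma(s-4t)$ likewise. Together with $\alpha$, these paths
show
\[\Delta(t)\leqslant4r+2+2\kappa(3t+1).\]
By \eqref{eq:lower}, $Kt\leqslant4r$, which proves the claim.

Finally, $d(p,q)\leqslant8Lt+A$, so we may take
\[\rho(r):=\inf_{K\geqslant1}\left(\frac{32Lr}{K}+8LT_K+A\right).\]
As in Proposition~\ref{prop:morse-con}, this function is non-negative,
non-decreasing, and satisfies $\rho(r)/r\to0$.
\end{proof}

Combined with Proposition~\ref{prop:con-morse}, this proves one direction of
Theorem~\ref{thm:div}. The other is a second application of
Lemma~\ref{lem:route}.

\begin{proposition}\label{prop:morse-div}
Suppose $\gamma$ is $\mu$--Morse. For $K\geqslant1$, put $M:=\mu(K,0)+1$ and
$c_K:=M+L^2(2M+A)+A$. Then for all $t$:
\[\Delta(t)\geqslant K\big(R(t)-c_K-1\big).\]
In particular, $\Delta(t)/t\to\infty$.
\end{proposition}
\begin{proof}
Let $P$ be a path of finite length from $\gamma(s-t)$ to $\gamma(s+t)$ that
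misses the ball of radius $R(t)$ about $\gamma(s)$. Cut $P$ into finitely many
subpaths of length at most $1$ and replace each by a geodesic. Applying
Lemma~\ref{lem:route} to the result, we obtain a continuous
$(K,0)$--quasi-geodesic $\beta$ that has the same endpoints as $P$ and stays
within distance $|P|/K+1$ of $P$.

The open $M$--neighborhoods of $\gamma((-\infty,s])$ and $\gamma([s,\infty))$
both meet $\beta$, and by the Morse property they cover it. As $\beta$ is
connected, some $z\in\beta$ lies in both. Thus there are
$u\leqslant s\leqslant v$ with $d(z,\gamma(u))<M$ and $d(z,\gamma(v))<M$. Then
$v-u\leqslant L(2M+A)$, so $d(z,\gamma(s))\leqslant c_K$, and
\[R(t)\leqslant d(\gamma(s),P)\leqslant c_K+|P|/K+1.\]
This is the stated bound. It gives
$\liminf_{t\to\infty}\Delta(t)/t\geqslant K\lambda/L$ for every $K$.
\end{proof}

For example, suppose $\mu(K,0)=O(K^k)$ for some $k>0$. Optimizing over $K$ in
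Propositions \ref{prop:morse-con} and \ref{prop:morse-div} gives
$\rho(r)=O(r^{k/(k+1)})$, and $\Delta(t)\geqslant ct^{1+1/k}$ for some $c>0$
and all large $t$. The proof in \cite{ACGH} gives no explicit lower bound for
the divergence; a related effective statement, deduced from contraction, is the
middle recurrence theorem of Aougab, Durham, and Taylor \cite{ADT}.

\end{document}
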